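\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{axiom}{Axiom}
\newtheorem{metatheorem}[theorem]{Metatheorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pw}{\mathrm{P}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Even}{\mathrm{Even}}
\newcommand{\iNF}{\mathit{iNF}}
\newcommand{\iTT}{\mathit{iTT}}
\newcommand{\NF}{\mathit{NF}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\eqc}{\simeq_\mathrm{c}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\pf}{\noindent\emph{Proof}: }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{The Failure of Church's Thesis in\\ Intuitionistic New Foundations}
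\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\iNF$, Quine's New Foundations with intuitionistic logic, refutes the schema of Church's thesis. This answers a question of Beeson. It also refutes the uniformity principle and Brouwer's weak continuity principle. Each of these principles allows the singletons in a double power set to be picked out by means of identity alone. The power set operation thereby acquires a logarithm, and the levels of the type hierarchy can be sorted into odd and even. That is impossible in a universe which is its own power set.
\end{abstract}

The theory $\iNF$ has the axioms of Quine's $\NF$, extensionality and stratified comprehension, but its logic is intuitionistic. It is consistent, since $\NF$ is \cite{hw}. Dzierzgowski studied its Kripke models \cite{dz95}, and Beeson has developed its arithmetic with a view to doing Bishop-style mathematics in it. Among the open problems listed in the introduction to \cite{mb26} is this one: \emph{is Church's thesis consistent with $\iNF$?}

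For the familiar constructive foundations the corresponding question has a positive answer. Realizability shows that Church's thesis can be added to Heyting arithmetic \cite{tvd}, to intuitionistic type theory \cite{mh}, and to intuitionistic Zermelo--Fraenkel set theory, $\mathit{IZF}$ \cite{mb85,cm}. We shall show that for $\iNF$ the answer is negative. We take the thesis in its customary schematic form, often called $\CT_0$: every total relation on the natural numbers contains a recursive function. One stratified instance already gives a contradiction. The source of the contradiction is that $\iNF$ proves the following sentence of second-order propositional logic, while Church's thesis refutes it:
\[
\lnot\,\forall s\,\bigl[\,\forall t\,(\lnot t\lor(\lnot t\supset s))\supset s\,\bigr].
\]

Our strategy has a parallel in Mayberry and Pettigrew's study of number systems in finite set theory \cite{mp}, from which we borrow the notions of arithmetical function and superlogarithm. In their theory a definable function can climb only a fixed number of steps in the sequence
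\[
W,\ \Pw(W),\ \Pw^2(W),\ \cdots
\]
but an initial segment of such a sequence can be handled, whatever its length, if it can be \emph{recovered from its last term}. So it matters greatly whether a system has a definable predecessor function, and they show that one of their systems has none by deriving from a predecessor a function that cannot exist \cite[\S\S7, 9, 13]{mp}. They also single out the \emph{arithmetical} functions, which respect cardinal equivalence. Among these are a logarithm, which undoes the power set, and a superlogarithm, which counts how often it can be undone \cite[\S5]{mp}.

Stratification puts a similar limit on climbing, and we ask the same question about descending, now for arbitrary sets. Our main discovery is that Church's thesis supplies an arithmetical predecessor function for the sequence above. From it we obtain the parity of a superlogarithm, and in $\iNF$ there can be no such thing. This last step is modelled on Specker's refutation of the axiom of choice in $\NF$ \cite{es53}. The proof that descent cannot go on for ever is an intuitionistic version of an argument of Sierpi\'nski \cite{ws}, which Forster applied to trees of cardinals in $\NF$ \cite{tf95}.

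Sections \ref{formal} and \ref{indrec} set out the formal theory and the facts about well-founded relations that we need. In Section \ref{principles} we extract a common consequence from Church's thesis, uniformity and continuity. Sections \ref{log}--\ref{main} contain the principal results: the logarithm, the parity, and the refutation. Section \ref{choice} concerns the weaker thesis that every \emph{function} on the natural numbers is recursive. We refute this too, given countable choice for two alternatives, but we do not decide it in the absence of all choice.

\section{The formal theory}\label{formal}

It is easiest to keep track of stratification by working in intuitionistic type theory, $\iTT$. This has variables of each type $0,1,2,\cdots$, and atomic formulas $x^i=y^i$ and $x^i\in y^{i+1}$. Its logic is many-sorted intuitionistic logic with identity, each type being inhabited. A \emph{set} is an object of positive type. The axioms are all the well-typed instances of the following.

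\begin{axiom}[Extensionality]
$\forall x\,(x\in a\equiv x\in b)\supset a=b$.
\end{axiom}

\begin{axiom}[Schema of Comprehension]
$\exists a\,\forall x\,(x\in a\equiv A)$, where $A$ is any formula in which $a$ is not free.
\end{axiom}

We write $\Pw(X)$ for the set of \emph{all} subsets of $X$, and $V_i$ for the set of all objects of type $i$. Thus $\Pw(V_i)=V_{i+1}$. A set is \emph{inhabited} if it has a member.

The theory $\iNF$ is one-sorted. Its axioms are obtained from those of $\iTT$ by erasing the types, distinct variables being kept distinct. We use the same name for a sentence of $\iTT$ and for the result of erasing its types. Let $A^+$ be the result of raising every type in $A$ by one. The following is the easy half of Specker's analysis of typical ambiguity \cite{es62}.

\begin{metatheorem}\label{erase}
Let $A$ and $B$ be sentences of $\iTT$. If $\iTT\vdash(A\equiv A^+)\supset B$, then $\iNF\vdash B$.
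\end{metatheorem}

\pf Erasing types turns a proof in $\iTT$ into a proof in $\iNF$. After erasure, $A$ and $A^+$ differ only in the names of their bound variables. \epf

Until Section \ref{main} we argue in $\iTT$, with these conventions.

\begin{enumerate}
\item[(1)] \emph{Pairs.} If $x$ and $y$ have the same type, $\langle x,y\rangle$ is $\{\{x\},\{x,y\}\}$. This determines $x$ and $y$ intuitionistically as well as classically \cite[\S2]{mb26}. If the types differ, we first enclose the object of lower type in as many singleton brackets as are needed to make them agree. We can then speak of relations and functions between sets of any two types. Comprehension provides composites, images and inverses of bijections.

\item[(2)] \emph{Cardinal equivalence.} $X\eqc Y$ means that there is a bijection from $X$ to $Y$; the types may differ. Taking images shows that $X\eqc Y$ implies $\Pw(X)\eqc\Pw(Y)$. Also $X\eqc\{\{x\}:x\in X\}$.

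\item[(3)] \emph{Propositions.} The letters $p,r,s,t$ range over propositions. Officially they are set variables, and $p$, used as a formula, means that $p$ is inhabited. Every formula $A$ is equivalent to a proposition, namely $\{x:A\}$ with $x$ not free in $A$. So it makes no difference which positive type these variables have. A proposition $p$ is \emph{stable} if $\lnot\lnot p\supset p$. The stable propositions are, up to equivalence, just the negations.

\item[(4)] \emph{Restriction.} For a set $a$ we put $a\res p=_{\mathrm{df.}}\{x\in a:p\}$. If $p$, then $a\res p=a$. If $\lnot p$, then $a\res p=\varnothing$. If $a\res p$ is inhabited, then $p$.
\end{enumerate}

Each definition below is made at all suitable types at once. Convention (1) depends only on differences of type, so raising the types in a definition yields the same definition one type higher. Adapting the terminology of \cite{mp}, we call an operation $\varphi$ on sets \emph{arithmetical} if $X\eqc Y$ implies $\varphi(X)\eqc\varphi(Y)$, and a property $\Phi$ \emph{arithmetical} if $X\eqc Y$ implies $\Phi(X)\equiv\Phi(Y)$. In both cases $X$ and $Y$ may have different types.

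\section{Induction and recursion}\label{indrec}

The ideas in this section are standard. We give the proofs in order to show that they need neither excluded middle, nor choice, nor an axiom of infinity.

\begin{definition}
Let $<$ be a binary relation on a set $A$. A set $I\subseteq A$ is \emph{inductive} if it contains each $a\in A$ for which it contains every $a'<a$. The relation is \emph{well-founded} if every inductive subset of $A$ is equal to $A$. A function $f$ between sets equipped with relations is \emph{increasing} if $a'<a$ implies $f(a')<f(a)$.
\end{definition}

By Comprehension, induction along a well-founded relation is available for every formula.

\begin{lemma}\label{wf}\
\begin{enumerate}
\item[\emph{(i)}] If $f:A\to B$ is increasing and the relation on $B$ is well-founded, then so is the relation on $A$.
\item[\emph{(ii)}] Let $\mathbf{k}$ be a positive integer of the metatheory. If the $\mathbf{k}$-fold composite of $<$ is well-founded, then so is $<$.
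\end{enumerate}
\end{lemma}

\pf (i) Let $I\subseteq A$ be inductive, and let $J$ be the set of $b\in B$ all of whose preimages lie in $I$. Suppose that every $b'<b$ lies in $J$ and that $f(a)=b$. If $a'<a$, then $f(a')<b$, so $a'\in I$. Hence $a\in I$. Thus $J$ is inductive, so $J=B$ and $I=A$.

(ii) Let $I$ be inductive for $<$. If $I$ contains everything $\mathbf{k}$ steps below $a$, then it contains everything $\mathbf{k}-1$ steps below $a$, and so on; finally it contains $a$. So $I$ is inductive for the composite. \epf

\begin{theorem}[Alternating Recursion]\label{alt}
Let $<$ be a well-founded relation on $A$. There is exactly one set $E\subseteq A$ such that, for all $a\in A$,
\[
a\in E\ \equiv\ (\forall a'<a)[a'\notin E].
\]
\end{theorem}

\pf For $F\subseteq A$ let $\Gamma(F)=\{a\in A:(\forall a'<a)[a'\notin F]\}$. We seek a fixed point of $\Gamma$. Since $\Gamma$ reverses inclusions, $\Gamma^2$ preserves them. Let $E$ be the intersection of all $F\subseteq A$ with $\Gamma^2(F)\subseteq F$. For each such $F$ we have $\Gamma^2(E)\subseteq\Gamma^2(F)\subseteq F$, so $\Gamma^2(E)\subseteq E$. It follows that $\Gamma^2(E)$ is itself such an $F$, and so $\Gamma^2(E)=E$.

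Put $E'=\Gamma(E)$, so that $E=\Gamma(E')$. If $E$ and $E'$ agree on all $a'<a$, then $\Gamma(E)$ and $\Gamma(E')$ agree on $a$; that is, $E'$ and $E$ agree on $a$. By induction $E=E'$, and $E$ is a fixed point. The same induction shows that any two fixed points are equal. \epf

Next we need a substitute for the ordinals. We use the comparison of well-founded orders that occurs in Girard's paradox (see \cite{tc}).

\begin{definition}
A \emph{ladder} is a pair $\langle A,<\rangle$ in which $<$ is a transitive well-founded relation on $A$. Let $\alpha=\langle A,<\rangle$ and $\beta=\langle B,<\rangle$ be ladders of any types, and let $b\in B$. We say that \emph{$f$ maps $\alpha$ below $b$} if $f:A\to B$ is increasing and $f(a)<b$ for all $a\in A$. We write $\alpha\lhd\beta$ if some $f$ maps $\alpha$ below some $b\in B$.
\end{definition}

Composing functions shows that $\lhd$ is transitive, and that it is unaffected when either ladder is replaced by an isomorphic one.

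\begin{lemma}\label{ladders}
The relation $\lhd$ is well-founded on the ladders of any one type.
\end{lemma}

\pf Let $I$ be an inductive set of ladders, and fix a ladder $\beta=\langle B,<\rangle$. We prove by induction on $b\in B$ that every ladder of the given type which can be mapped below $b$ lies in $I$. Let $f$ map $\alpha$ below $b$, and suppose that $\gamma\lhd\alpha$. Then some $g$ maps $\gamma$ below an element $a$ of $\alpha$. So $f\circ g$ maps $\gamma$ below $f(a)$, and $f(a)<b$. By the induction hypothesis $\gamma\in I$. Since $I$ is inductive, $\alpha\in I$, which completes the induction.

Thus $I$ contains every $\alpha\lhd\beta$, and hence contains $\beta$. \epf

\begin{theorem}[Descent]\label{descent}
On the sets of any one type, the following relation is well-founded:
\[
Y\ll X\ \equiv_{\mathrm{df.}}\ Y\subseteq X\ \&\ \Pw^5(Y)\eqc X.
\]
\end{theorem}

\pf Let $H(X)$ be the set of ladders $\langle A,<\rangle$ with $A\subseteq X$, ordered by $\lhd$. By Lemmas \ref{ladders} and \ref{wf}(i), $H(X)$ is itself a ladder, of higher type. We note two facts.
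\begin{enumerate}
\item[(a)] Every element $\langle A,<\rangle$ of $H(X)$ lies in $\Pw^5(X)$. For both $\{\{A\}\}$ and the relation $<$ lie in $\Pw^3(X)$.
\item[(b)] If $\alpha\in H(X)$, then $\alpha\lhd H(X)$. To see this, for each element $a$ of $\alpha$ let $\alpha_a\in H(X)$ be the restriction of $\alpha$ to $\{a':a'<a\}$. If $a'<a$, then, by transitivity, inclusion maps $\alpha_{a'}$ below the element $a'$ of $\alpha_a$. So $a\mapsto\alpha_a$ is increasing. Inclusion also shows that $\alpha_a\lhd\alpha$. Hence $a\mapsto\alpha_a$ maps $\alpha$ below the element $\alpha$ of $H(X)$.
\end{enumerate}
Now let $Y\ll X$. By (a), a bijection from $\Pw^5(Y)$ to $X$ carries $H(Y)$ to an isomorphic ladder $\beta\in H(X)$. By (b), $\alpha\lhd\beta$ for every $\alpha\in H(Y)$. Since $Y\subseteq X$, inclusion therefore maps $H(Y)$ below the element $\beta$ of $H(X)$. So $Y\ll X$ implies $H(Y)\lhd H(X)$, and Lemmas \ref{ladders} and \ref{wf}(i) give the result. \epf

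\section{Three principles and a common consequence}\label{principles}

Let $N$ be the set of natural numbers, implemented for instance as finite Frege cardinals \cite{dz96,mb26}. The letters $e,k,m,n$ range over $N$ in this section. Let $\{e\}(n)\simeq m$ be a formula saying that the $e^{\mathrm{th}}$ program, on input $n$, halts with output $m$. The three principles are as follows (see \cite{tvd}). In each, $R$ is a universally quantified variable for a relation, and we write $R(x,m)$ for $\langle x,m\rangle\in R$.

\begin{enumerate}
\item[(i)] \emph{Church's thesis}, $\CT$:
\[
\forall n\,\exists m\,R(n,m)\ \supset\ \exists e\,\forall n\,\exists m\,[\{e\}(n)\simeq m\ \&\ R(n,m)].
\]
\item[(ii)] The \emph{uniformity principle}, $\UP$, in which $X$ ranges over the sets of some fixed type:
\[
\forall X\,\exists m\,R(X,m)\ \supset\ \exists m\,\forall X\,R(X,m).
\]
\item[(iii)] The \emph{weak continuity principle}, $\WC$, in which $f$ and $g$ range over the functions from $N$ to $N$:
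\[
\forall f\,\exists m\,R(f,m)\ \supset\ \forall f\,\exists m\,\exists k\,\forall g\,\bigl[(\forall n<k)[g(n)=f(n)]\supset R(g,m)\bigr].
\]
\end{enumerate}

Read in $\iNF$, each of these is a single stratified instance of the usual schema. So to refute it is to refute the schema, whether or not unstratified instances are allowed.

The details of the arithmetic will hardly matter. For $\CT$ and $\UP$ we use only that $0$ and $1$ are distinct members of $N$, and that $\{e\}(n)\simeq0$ and $\{e\}(n)\simeq1$ cannot both hold. In particular, we need not know whether $N$ is infinite. We understand $\WC$ to include the assertion, $\mathrm{Inf}$, that $N$ satisfies Peano's axioms.

\begin{definition}
The \emph{principle of perfection}, $\Perf$, is the following sentence: for every proposition $s$, if
\begin{equation}\label{cover}
p\lor(p\supset s)\quad\mbox{for every stable }p,
\end{equation}
then $s$.\footnote{The operation $s\mapsto\forall t\,(t\lor(t\supset s))$ is the point-free form of the Cantor--Bendixson derivative, whence the name; for its role in topos logic see \cite{ejp}. Our principle is stronger than the assertion that this operation is the identity, since (\ref{cover}) mentions only stable propositions.}
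\end{definition}

The sentence displayed in the introduction is $\lnot\Perf$.

\begin{proposition}\label{perf}
Each of $\CT$, $\UP$ and $\WC$ implies $\Perf$.
\end{proposition}

\pf Suppose that $s$ satisfies (\ref{cover}). Given a family of stable propositions $p_x$, define
\[
R(x,m)\ \equiv_{\mathrm{df.}}\ (m=0\ \&\ p_x)\lor(m=1\ \&\ (p_x\supset s)).
\]
By (\ref{cover}), $\forall x\,\exists m\,R(x,m)$. To prove $s$ it suffices to find an $x$ for which both $p_x$ and $R(x,1)$ hold.

(i) Let $p_n$ be $\lnot(\{n\}(n)\simeq0)$, and let $e$ be given by $\CT$. Then there is an $m$ with $\{e\}(e)\simeq m$ and $R(e,m)$. The alternative $m=0\ \&\ p_e$ is contradictory. So $m=1$, and therefore $p_e$ and $R(e,1)$.

(ii) Let $p_X$ say that $X$ is not inhabited, and let $m$ be given by $\UP$. Taking $X$ inhabited shows that $m=1$. So $p_\varnothing$ and $R(\varnothing,1)$.

(iii) Let $p_f$ be $\lnot\forall n\,[f(n)=0]$. Applying $\WC$ at the zero function, we obtain $m$ and $k$ such that $R(g,m)$ for every $g$ that vanishes below $k$. Taking $g$ to be the zero function shows that $m=1$. Now let $g$ be $0$ below $k$ and $1$ elsewhere. Then $p_g$ and $R(g,1)$. \epf

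\section{Recovering a term from its successor}\label{log}

If we are given $\Pw(X)$ together with the membership relation, it is easy to recover $X$. For an arithmetical predecessor we must manage with identity alone. Classically, no formula about identity can distinguish one member of a set from another, since any two members can be transposed. Intuitionistically the transposition need not exist, and we shall exploit this in two steps. The first detects which subsets of $X$ are inhabited.

\begin{definition}
Let $Z$ be any set, let $d\in Z$, and let $r$ be a proposition. Then $d$ is \emph{$r$-isolated in $Z$} if
\[
(\forall e\in Z)[(r\supset e=d)\supset e=d].
\]
We call $d$ \emph{positive in $Z$} if every $r$ for which $d$ is $r$-isolated in $Z$ is true.
\end{definition}

\begin{lemma}\label{positive}
Assume $\Perf$. A subset $d$ of $X$ is positive in $\Pw(X)$ if, and only if, it is inhabited.\footnote{When $X$ is a singleton this is close to the description, due to Higgs and Johnstone, of the permutations of the set of truth values \cite{pj}.}
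\end{lemma}

\pf Suppose that $d$ is inhabited and $r$-isolated. Since $r$ implies $d\res r=d$, isolation gives $d\res r=d$. So $d\res r$ is inhabited, and $r$ follows. Thus $d$ is positive.

Conversely, let $d$ be positive, and let $s$ say that $d$ is inhabited. Given a stable $p$, let $r$ be $p\lor(p\supset s)$. We claim that $d$ is $r$-isolated. So let $e\subseteq X$ satisfy $r\supset e=d$.
\begin{enumerate}
\item[(a)] Suppose that $x\in d$. Then $s$, and hence $r$. So $e=d$, and $x\in e$.
\item[(b)] Suppose that $x\in e$. If $p$, then $r$, so $e=d$, so $x\in d$, so $s$. This proves $p\supset s$, and hence $r$. So $e=d$, and $x\in d$.
\end{enumerate}
By Extensionality $e=d$, which proves the claim. Since $d$ is positive, $r$ is true. We have now verified (\ref{cover}), and $\Perf$ gives $s$. \epf

The second step detects the singletons. We consider elements that agree with $d$ if $p$ holds and with some other element $o$ if $p$ fails. Excluded middle would make such an element unique. Under $\Perf$, uniqueness becomes a strong condition on $d$.

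\begin{definition}[Logarithm]
Let $Z$ be any set, and let $d,o,e\in Z$. We say that \emph{$e$ links $d$ to $o$ over $p$} if
\[
(p\supset e=d)\ \&\ (\lnot p\supset e=o).
\]
$\Log(Z)$ is the set of all positive $d\in Z$ for which there is a positive $o\in Z$ with the following property: for every stable $p$, any two positive elements of $Z$ that link $d$ to $o$ over $p$ are equal.
\end{definition}

Since $\Log(Z)\subseteq Z$, the logarithm does not change the type of its argument.

\begin{proposition}\label{logarith}
$\Log$ is arithmetical.
\end{proposition}

\pf The definitions of `isolated', `positive', `links' and $\Log$ are built by the logical operations from propositional variables and equations between members of $Z$. Their quantifiers range over $Z$ and over propositions. A bijection $f:Z\to Z'$ preserves and reflects every such formula. So it restricts to a bijection from $\Log(Z)$ to $\Log(Z')$. \epf

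\begin{theorem}[Recovery]\label{recovery}
Assume $\Perf$. Then, for every set $W$,
\[
\Log(\Pw^2(W))=\{\{b\}:b\in\Pw(W)\}.
\]
In particular, $\Log(\Pw^2(W))\eqc\Pw(W)$.
\end{theorem}

\pf By Lemma \ref{positive}, the positive elements of $\Pw^2(W)$ are just the inhabited ones.

First let $d=\{b\}$, where $b\subseteq W$, and take $o=\{\varnothing\}$. Both are inhabited. Let $p$ be stable, and let $e$ be an inhabited element linking $d$ to $o$ over $p$. Every $y\in e$ satisfies
\[
(p\supset y=b)\ \&\ (\lnot p\supset y=\varnothing).
\]
If $w\in y$, then $\lnot\lnot p$ by the second clause. So $p$, by stability, and $w\in b\res p$ by the first clause. Conversely, if $w\in b\res p$, then $p$, so $y=b$ and $w\in y$. Hence $y=b\res p$. Since $e$ is inhabited, it follows that $e=\{b\res p\}$. So any two such elements $e$ are equal, and $d\in\Log(\Pw^2(W))$.

Now let $d\in\Log(\Pw^2(W))$, with $o$ as in the definition. Both $d$ and $o$ are inhabited, so we may fix $z\in o$, and it suffices to show that any $b,c\in d$ are equal. Given a stable $p$, put
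\[
b'=(b\res p)\cup(z\res\lnot p),\qquad
c'=(c\res p)\cup(z\res\lnot p),\qquad
u=(d\res p)\cup(o\res\lnot p).
\]
Then $b',c'\in\Pw(W)$ and $u\in\Pw^2(W)$. If $p$, then $b'=b$ and $u=d$, so $\{b'\}\cup u=d$. If $\lnot p$, then $b'=z$ and $u=o$, so $\{b'\}\cup u=o$. Thus $\{b'\}\cup u$ is an inhabited element linking $d$ to $o$ over $p$. The same is true of $\{c'\}\cup u$. These two sets are therefore equal, and so $b'\in\{c'\}\cup u$. There are three cases.
\begin{enumerate}
\item[(a)] $b'=c'$. Then $p\supset b=c$.
\item[(b)] $b'\in d\res p$. Then $p$.
\item[(c)] $b'\in o\res\lnot p$. Then $\lnot p$, so again $p\supset b=c$.
\end{enumerate}
Hence $p\lor(p\supset b=c)$ for every stable $p$. By $\Perf$, $b=c$. \epf

So, under $\Perf$, repeated application of $\Log$ to $\Pw^{\mathbf{k}}(W)$ produces copies of $\Pw^{\mathbf{k}-1}(W),\cdots,\Pw(W)$, all of them subsets of the term with which we began. With Proposition \ref{logarith} this gives a cancellation law.

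\begin{corollary}
Assume $\Perf$. If $\Pw^2(A)\eqc\Pw^2(B)$, then $\Pw(A)\eqc\Pw(B)$.
\end{corollary}

\section{Odd and even sets}\label{parity}

We should now like to count the number of times that a power set can be undone. We cannot expect a natural number as the answer, since we may be unable to decide whether another step is possible. But we need only the parity of the count, and Theorem \ref{alt} lets us define that directly.

\begin{definition}
A set $X$ is \emph{reducible} if $\Pw(\Log(X))\eqc X$. We write $Y\prec X$ if $X$ is reducible and $Y=\Log(X)$.
\end{definition}

By Proposition \ref{logarith}, reducibility is an arithmetical property.

\begin{lemma}
The relation $\prec$ is well-founded on the sets of any one type.
\end{lemma}

\pf If $Y\prec X$, then $Y\subseteq X$ and $\Pw(Y)\eqc X$. So $X_5\prec X_4\prec\cdots\prec X_0$ implies $X_5\ll X_0$. By Theorem \ref{descent} and Lemma \ref{wf}(i), the fivefold composite of $\prec$ is well-founded. Now apply Lemma \ref{wf}(ii). \epf

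\begin{definition}
$\Even(X)$ means that $X$ belongs to the set $E$ which Theorem \ref{alt} assigns to the relation $\prec$ on the sets of the same type as $X$.
\end{definition}

By the definition of $\prec$, the recursion equation takes the form
\begin{equation}\label{even}
\Even(X)\ \equiv\ \bigl[X\mbox{ is reducible}\supset\lnot\Even(\Log(X))\bigr].
\end{equation}

\begin{lemma}\label{evenarith}
$\Even$ is arithmetical.
\end{lemma}

\pf Fix types for $X$ and $X'$. We prove by $\prec$-induction on $X$ that $\Even(X)\equiv\Even(X')$ for all $X'\eqc X$. Let $X'\eqc X$. Then $X$ is reducible if, and only if, $X'$ is. If they are reducible, then $\Log(X)\prec X$ and $\Log(X')\eqc\Log(X)$, so the induction hypothesis gives $\Even(\Log(X))\equiv\Even(\Log(X'))$. Hence the right-hand sides of (\ref{even}) for $X$ and for $X'$ are equivalent. \epf

\begin{theorem}[Alternation]\label{alternation}
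Assume $\Perf$. Then, for every set $W$,
\[
\Even(\Pw^2(W))\ \equiv\ \lnot\Even(\Pw(W)).
\]
\end{theorem}

\pf By Theorem \ref{recovery}, $\Log(\Pw^2(W))\eqc\Pw(W)$. Taking power sets, we see that $\Pw^2(W)$ is reducible. So (\ref{even}) gives
\[
\Even(\Pw^2(W))\ \equiv\ \lnot\Even(\Log(\Pw^2(W))),
\]
and Lemma \ref{evenarith} allows us to replace $\Log(\Pw^2(W))$ by $\Pw(W)$. \epf

\section{Church's thesis in $\iNF$}\label{main}

Let $\Theta$ be the sentence $\Even(V_1)$. Since our definitions are uniform in the types, $\Theta^+$ is $\Even(V_2)$.

\begin{metatheorem}\label{mainthm}\
\begin{enumerate}
\item[\emph{(i)}] $\iTT\vdash(\Theta\equiv\Theta^+)\supset\lnot\Perf$.
\item[\emph{(ii)}] $\iNF\vdash\lnot\Perf$.
\item[\emph{(iii)}] $\iNF$ proves $\lnot\CT$, $\lnot\UP$ and $\lnot\WC$.
\end{enumerate}
\end{metatheorem}

\pf Take $W=V_0$ in Theorem \ref{alternation}. Then $\Perf$ implies $\Theta^+\equiv\lnot\Theta$. Together with $\Theta\equiv\Theta^+$ this gives $\Theta\equiv\lnot\Theta$, which is intuitionistically contradictory. This proves (i). Part (ii) follows by Metatheorem \ref{erase}. Part (iii) follows from (ii) and Proposition \ref{perf}, with its types erased. \epf

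Thus Church's thesis is inconsistent with $\iNF$. Let us compare this with the position of other constructive theories. Higher-order Heyting arithmetic is consistent with $\CT$ and $\UP$, for both hold in the effective topos \cite{mh}. If $\mathit{ZF}$ is consistent, then so is $\mathit{IZF}+\CT$ \cite{mb85,cm}. The proof of Proposition \ref{perf} goes through unchanged in these theories, so we have the following.

\begin{corollary}
There is a sentence of second-order propositional logic, namely $\lnot\Perf$, which is provable in $\iNF$ but not in higher-order Heyting arithmetic nor, if $\mathit{ZF}$ is consistent, in $\mathit{IZF}$.
\end{corollary}

Part (i) also bears on Forster's proposal to prove $\iNF$ consistent by finding realizers for the biconditionals $A\equiv A^+$ \cite{tf19}. Any notion of realizability that is sound for $\iTT$ and validates either $\CT$ or $\UP$ will realize the \emph{negation} of $\Theta\equiv\Theta^+$. The usual extension of Kleene's realizability to type theory validates both, so it cannot serve that purpose.

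\section{Church's thesis for functions}\label{choice}

Church's thesis is sometimes stated in the weaker form $\CT_{\mathrm{fun}}$: for every function $f:N\to N$ there is an $e$ such that $\{e\}(n)\simeq f(n)$ for all $n$. In Bishop-style mathematics the two forms are equivalent, because countable choice is assumed. We need only the following special case of countable choice.
\begin{quote}
$\mathrm{AC}_2$: If $N=A\cup B$, then there is an $f:N\to\{0,1\}$ such that $f(n)=0$ implies $n\in A$, and $f(n)=1$ implies $n\in B$.
\end{quote}

\begin{corollary}
$\iNF+\mathrm{AC}_2\vdash\lnot\CT_{\mathrm{fun}}$.
\end{corollary}

\pf The proof of Proposition \ref{perf} applies $\CT$ only to a total relation $R\subseteq N\times\{0,1\}$. By $\mathrm{AC}_2$ this relation contains a function on $N$, and $\CT_{\mathrm{fun}}$ then supplies the required $e$. So $\mathrm{AC}_2$ and $\CT_{\mathrm{fun}}$ imply $\Perf$, which $\iNF$ refutes. \epf

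We do not know whether $\mathrm{AC}_2$ can be omitted here. But if Markov's principle is added to it, we can say more. By Markov's principle, $\mathrm{MP}$, we mean that $\exists k\,[h(k)=0]$ is stable for every $h:N\to N$. The next result applies in particular to the halting problem: under its hypotheses, it is contradictory to deny that the halting problem has a characteristic function.

\begin{theorem}
$\iNF+\mathrm{Inf}+\mathrm{AC}_2+\mathrm{MP}$ proves that, for every $g:N\times N\to N$,
\[
\lnot\lnot\,(\exists f:N\to\{0,1\})\,\forall n\,\bigl[f(n)=0\equiv\exists k\,[g(n,k)=0]\bigr].
\]
\end{theorem}

\pf Suppose that there is no such $f$. By Metatheorem \ref{mainthm}(ii) it suffices to derive $\Perf$. So let $s$ satisfy (\ref{cover}), and let $p_n$ be $\exists k\,[g(n,k)=0]$. By $\mathrm{MP}$ each $p_n$ is stable. By (\ref{cover}) and $\mathrm{AC}_2$, there is an $f:N\to\{0,1\}$ such that $f(n)=0$ implies $p_n$, and $f(n)=1$ implies $p_n\supset s$.

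If there were no $n$ and $k$ with $f(n)=1$ and $g(n,k)=0$, then $f(n)=0$ would be equivalent to $p_n$ for every $n$, contrary to our supposition. So by $\mathrm{MP}$, with pairs coded as numbers, there are such $n$ and $k$. For this $n$ we have both $p_n$ and $p_n\supset s$. Hence $s$. \epf

{\footnotesize
\begin{thebibliography}{99}

\bibitem{mb85} M. Beeson, \emph{Foundations of Constructive Mathematics}, Springer, 1985.

\bibitem{mb26} M. Beeson, Finite sets, mappings, cardinals, and arithmetic in intuitionistic New Foundations, \emph{Zeitschrift f\"ur Mathematische Logik und Grundlagen der Mathematik} 72 (2026), 247--320. arXiv:2104.00506.

\bibitem{tc} T. Coquand, An analysis of Girard's paradox, in \emph{Proceedings of the First Symposium on Logic in Computer Science}, IEEE, 1986, 227--236.

\bibitem{dz95} D. Dzierzgowski, Models of intuitionistic TT and NF, \emph{Journal of Symbolic Logic} 60 (1995), 640--653.

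\bibitem{dz96} D. Dzierzgowski, Finite sets and natural numbers in intuitionistic TT, \emph{Notre Dame Journal of Formal Logic} 37 (1996), 585--601.

\bibitem{ejp} L. Esakia, M. Jibladze and D. Pataraia, Scattered toposes, \emph{Annals of Pure and Applied Logic} 103 (2000), 97--107.

\bibitem{tf95} T. Forster, \emph{Set Theory with a Universal Set}, second edition, Oxford University Press, 1995.

\bibitem{tf19} T. Forster, Realizability and the possibility of a consistency proof for the constructive fragment of Quine's set theory NF, manuscript, 2019.

\bibitem{hw} M. R. Holmes and S. Wilshaw, NF is consistent, arXiv:1503.01406.

\bibitem{mh} J. M. E. Hyland, The effective topos, in \emph{The L. E. J. Brouwer Centenary Symposium}, North-Holland, 1982, 165--216.

\bibitem{pj} P. T. Johnstone, Automorphisms of $\Omega$, \emph{Algebra Universalis} 9 (1979), 1--7.

\bibitem{mp} J. P. Mayberry and R. Pettigrew, Natural number arithmetic in the theory of finite sets, arXiv preprint, November 2007.

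\bibitem{cm} C. McCarty, Realizability and recursive set theory, \emph{Annals of Pure and Applied Logic} 32 (1986), 153--183.

\bibitem{ws} W. Sierpi\'nski, L'hypoth\`ese g\'en\'eralis\'ee du continu et l'axiome du choix, \emph{Fundamenta Mathematicae} 34 (1947), 1--5.

\bibitem{es53} E. Specker, The axiom of choice in Quine's New Foundations for Mathematical Logic, \emph{Proceedings of the National Academy of Sciences} 39 (1953), 972--975.

\bibitem{es62} E. Specker, Typical ambiguity, in \emph{Logic, Methodology and Philosophy of Science}, Stanford University Press, 1962, 116--124.

\bibitem{tvd} A. S. Troelstra and D. van Dalen, \emph{Constructivism in Mathematics}, volume I, North-Holland, 1988.

\end{thebibliography}
}

\end{document}
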